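\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Almost sure growth in a branching Brownian motion with an inhomogeneous breeding potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a branching Brownian motion in which a particle at $x$ breeds at rate $\beta|x|^p$, with $0\le p<2$. Berestycki, Brunet, Harris, Harris and Roberts found the almost sure growth rate of the number of particles whose rescaled paths lie in a given set. We give a short proof of their theorem. The lower bound, originally obtained from spine martingales, is deduced from Chebyshev's inequality for independent variables with values in $[0,1]$, and the offspring law needs only a finite mean. We also give brief derivations of the probabilities of presence, the optimal paths and the growth rate of the total population.
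\end{abstract}

\section{Introduction and heuristics}

\subsection{The model}

Let $\beta>0$ and $p\in[0,2)$, and let $A$ be a positive integer valued random variable with finite mean $m$. Our branching Brownian motion (BBM) starts from one particle at $0$. Particles perform independent standard Brownian motions, and a particle at $x$ splits at rate $\beta|x|^p$, leaving at $x$ a number of children distributed as $1+A$. We write $N(T)$ for the population at time $T$, which is finite because $p<2$, and $X_u$ for the path traced by a particle $u$ and its ancestors. A particle counts as its own descendant, so it has descendants at all later times.

Harris and Harris \cite{HH} showed that the right-most particle is at a distance of order $T^{2/(2-p)}$. Berestycki, Brunet, Harris, Harris and Roberts \cite{BBHHR} then determined how many particles follow each path on this scale. For $p=0$ their theorem goes back to Git \cite{Git} and to Harris and Roberts \cite{HR}. The hard half is the lower bound. In \cite{BBHHR,HR} it is proved by attaching additive martingales to a tube around a smooth path, changing measure, and using a spine decomposition to show uniform integrability under the assumption $\E[A\log A]<\infty$. We know of no other proof for $p>0$. Later results of this type for other models, by Callegaro and Roberts \cite{CR} and by Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT}, rest on moment estimates for the number of particles in a tube.

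The proof given here uses no spine decomposition and no estimate on pairs of particles. It applies directly to any path of finite energy, including paths on the verge of extinction, so paths need not be smoothed or made strictly supercritical.

Several ideas are borrowed. Counting well-behaved descendants over successive blocks of time is classical for branching random walks; see Biggins \cite{Biggins}. Letting the population grow for a short initial period is a step in \cite{BBHHR,CR,HR}. Our Proposition~\ref{colony} is an analogue of the lower bound of \cite{CMMT}, where the population is large from the outset. The upper bound follows the first moment and compactness scheme of \cite{BBHHR,Git,HR}. What we add is the one-block estimate of Lemma~\ref{block}, and the observation that Proposition~\ref{colony}, applied to a loop, produces the large initial population that it requires.

\subsection{Heuristics}

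Put
\[
q=\frac2{2-p},\qquad \gamma=\frac{2+p}{2-p}=2q-1=pq+1,\qquad V(x)=m\beta|x|^p .
\]
Suppose that we want particles to be near $T^qf(s)$ at each time $sT$. Over an interval of values of $s$, breeding multiplies their number by about $\exp(T^\gamma\int V(f))$, and a proportion of about $\rho=\exp(-\frac12T^\gamma\int f'^2)$ manages to keep up with $f$.

Now suppose that we already have $n=\exp(aT^\gamma)$ particles in the right place, with $a>0$. If the interval is short, then $n\rho$ is huge. The proportions that keep up in the $n$ families are independent and lie in $[0,1]$. Their sum is therefore close to its mean $n\rho$, however strong the correlations inside each family may be. So the population tracks its expectation for as long as that expectation stays exponentially large.

To obtain the first $\exp(aT^\gamma)$ particles, we send a colony away from the origin, let it breed, and bring a larger colony back. We repeat this on geometrically increasing scales.

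\section{Main results}

We give $C[0,t]$ the uniform norm $\|\cdot\|$, and write $B_t(f,\eps)$ for the open ball of radius $\eps$ about $f|_{[0,t]}$. Let $H_1[0,t]$ consist of the absolutely continuous $f$ with $f(0)=0$ and $f'\in L^2[0,t]$. Set $I(f,t)=\frac12\int_0^tf'(s)^2\dd s$ if $f|_{[0,t]}\in H_1[0,t]$, and $I(f,t)=\infty$ otherwise. Define
\[
K(f,t)=\int_0^tV(f(s))\dd s-I(f,t).
\]
The rescaled path of $u$ is $X_u^T(s)=T^{-q}X_u(sT)$, and for $D\subset C[0,t]$ we let
\[
N_T(D,t)=\{u\in N(tT): X_u^T|_{[0,t]}\in D\}.
\]
By convention $\sup\emptyset=\log0=-\infty$.

\subsection{Almost sure growth along paths}

The \emph{easy} paths are the members of
\[
\Ec_t=\{f\in H_1[0,t]: K(f,s)\ge0\text{ for all }s\le t\}.
\]
In \cite{BBHHR} this condition is written $\theta_0(f)\ge t$. Our main purpose is to prove the following result, which is Theorem~5 there.

\begin{thm}\label{main}
Let $t\in(0,1]$, let $D\subset C[0,t]$ be closed and let $U\subset C[0,t]$ be open. Then almost surely
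\begin{align*}
\limsup_{T\to\infty}T^{-\gamma}\log|N_T(D,t)|&\le\sup_{f\in D\cap\Ec_t}K(f,t),\\
\liminf_{T\to\infty}T^{-\gamma}\log|N_T(U,t)|&\ge\sup_{f\in U\cap\Ec_t}K(f,t).
\end{align*}
\end{thm}

\begin{rmk}
In \cite{BBHHR} the sets lie in $C[0,1]$ for every $t$. A particle is counted if its rescaled path is the restriction to $[0,t]$ of a member, and the suprema run over members in $H_1[0,1]$. For $t=1$ the two statements are identical, and $t=0$ is trivial.

Let $0<t<1$. The restrictions of the members of an open set form an open set, so Theorem~\ref{main} gives the lower bound exactly as printed in \cite{BBHHR}. For the upper bound, apply Theorem~\ref{main} to the closure of the set of restrictions. This gives the printed bound whenever every $H_1$ path in that closure extends to an $H_1$ path in $D$. That holds for all closed sets that constrain the path only on $[0,t]$, and for closed balls centred in $H_1$. Without some such condition the printed bound is false. Indeed, if $w$ is continuous and nowhere differentiable, the closed set $\{f: f-w\text{ is constant on }[t,1]\}$ counts every particle but contains no $H_1$ path.
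\end{rmk}

Taking $D=U=C[0,1]$ gives the growth rate of the whole population as a supremum. The next theorem, which is \cite[Theorem 7]{BBHHR}, evaluates it. Let
\[
r(s)=\bar z s^q,\qquad \bar z=\big(\tfrac12m\beta(2-p)^2\big)^{1/(2-p)},
\]
so that $\frac12r'^2=V(r)$. We leave aside $p=0$, where straight lines are optimal by Cauchy--Schwarz and the growth rate is $m\beta$.

\begin{thm}\label{optimal}
Let $p\in(0,2)$.
\begin{enumerate}
\item[(i)] Every $f\in\Ec_1$ satisfies $|f|\le r$.
\item[(ii)] For each $z\in[0,\bar z]$ there are unique $s_z\in(0,1]$ and $g_z\in C^1[0,1]$ such that
\[
g_z=r\text{ on }[0,s_z],\qquad g_z>0\text{ and }g_z''+V'(g_z)=0\text{ on }(s_z,1),\qquad g_z(1)=z.
\]
The path $g_z$ is easy, and it maximises $K(f,1)$ subject to $|f|\le r$ and $f(1)=z$. There is no other maximiser, apart from $-g_0$ when $z=0$.
\item[(iii)] The maximum of $K(\cdot,1)$ on $\Ec_1$ is attained only at $\pm g_{\hat z}$, where
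\[
\hat z=(2m\beta)^{q/2}\bigg(\frac{2^{(3p-2)/(2p)}}{2-p}+\int_{2^{-1/p}}^1\frac{\dd x}{\sqrt{1-x^p}}\bigg)^{-q}.
\]
Moreover $g_{\hat z}'(1)=0$, and $T^{-\gamma}\log|N(T)|\to\frac{2-p}{2+p}m\beta\hat z^p$ almost surely.
\end{enumerate}
\end{thm}

\subsection{Probability of presence}

The estimates behind Theorem~\ref{main} also yield \cite[Theorem 8]{BBHHR} in a few lines.

\begin{thm}\label{presence}
For $t$, $D$ and $U$ as in Theorem~\ref{main},
\begin{align*}
\limsup_{T\to\infty}T^{-\gamma}\log\P(N_T(D,t)\ne\emptyset)&\le\sup_{f\in D}\inf_{s\le t}K(f,s),\\
\liminf_{T\to\infty}T^{-\gamma}\log\P(N_T(U,t)\ne\emptyset)&\ge\sup_{f\in U}\inf_{s\le t}K(f,s).
\end{align*}
\end{thm}

\subsection{Proof strategy}

The homeomorphism $f\mapsto\tilde f=t^{-q}f(t\,\cdot)$ from $C[0,t]$ to $C[0,1]$ sends $X_u^T$ to $X_u^{tT}$, and $K(\tilde f,s)=t^{-\gamma}K(f,ts)$. It is therefore enough to prove Theorems~\ref{main} and~\ref{presence} for $t=1$.

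Besides the strong Markov property of the BBM, we use three standard facts. Throughout, $W$ is a standard Brownian motion and $L=T^\gamma$.
\begin{itemize}
\item The many-to-one formula \cite{HaHa}, after Brownian scaling, states that for Borel $D\subset C[0,t]$,
\begin{equation}\label{m21}
\E|N_T(D,t)|=\E\Big[\exp\Big(L\int_0^tV(W_s/\sqrt L)\dd s\Big);\ W/\sqrt L\in D\Big].
\end{equation}
\item By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, $I(\cdot,t)$ is lower semicontinuous with compact level sets, and for closed $D\subset C[0,t]$,
\begin{equation}\label{schilder}
\limsup_{L\to\infty}L^{-1}\log\P(W/\sqrt L\in D)\le-\inf_{f\in D}I(f,t).
\end{equation}
\item For $F\in H_1[0,t]$ and $x>0$, the Cameron--Martin formula and the symmetry of $W$ give
\begin{equation}\label{CM}
\begin{split}
\P(\|W-F\|\le x)&=e^{-I(F,t)}\,\E\Big[\cosh\Big(\int_0^tF'\dd W\Big);\ \|W\|\le x\Big]\\
&\ge e^{-I(F,t)}\,\P(\|W\|\le x).
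\end{split}
\end{equation}
\end{itemize}

Section~\ref{sec:tree} treats one block of time, Section~\ref{sec:first} records two first moment bounds, and Section~\ref{sec:main} completes the proof of Theorem~\ref{main}. Sections~\ref{sec:presence} and~\ref{sec:optimal} prove the other two theorems and play no part in that proof.

\section{A tree that does not depend on the motion}\label{sec:tree}

\subsection{The setup}

We construct the BBM in the usual way. Each potential particle $u$ receives a copy $A_u$ of $A$, an exponential variable $e_u$ of mean one and a Brownian motion $W_u$, all independent. The particle moves with the increments of $W_u$. It splits into $1+A_u$ children when the integral of $\beta|X_u|^p$ since its birth reaches $e_u$.

Call $\beta\int_0^t|w(s)|^p\dd s$ the \emph{clock} of a path $w$ at time $t$. The clock of a Brownian path tends to infinity almost surely. If $\ell_u$ is the sum of $e_v$ over the strict ancestors $v$ of $u$, then $u$ is born when the clock of $X_u$ reaches $\ell_u$, and splits when it reaches $\ell_u+e_u$. Let
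\[
Z(\lambda)=\{\text{particles }u:\ \ell_u\le\lambda<\ell_u+e_u\}.
\]
No member of this set is a strict ancestor of another. The set is determined by $\Tc=\sigma(A_u,e_u:\text{all }u)$, and $|Z(\lambda)|$ is a continuous-time Galton--Watson process with branching rate one.

For $v\in Z(\lambda)$, let $\xi_v$ be the path of the line of descent that leads to $v$ and then always takes the first child. Given $\Tc$, this path is made by running independent Brownian motions one after another, switching at stopping times. Hence, \emph{given $\Tc$, each $\xi_v$ is a Brownian motion}. We shall need nothing about the joint law of these paths.

\subsection{Counting particles over one block}

Let $\mu(\lambda)\ge1$ be the largest integer with $\P(|Z(\lambda)|\ge\mu(\lambda))\ge1/2$. It is non-decreasing in $\lambda$. We recall the classical argument for its growth; compare \cite[Chapter III]{AN}.

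\begin{lem}\label{median}
As $\lambda\to\infty$, $\lambda^{-1}\log\mu(\lambda)\to m$.
\end{lem}

\begin{proof}
Let $S_j$ be the value of $|Z|$ after $j$ jumps. By the strong law, $S_j\sim mj$. The $j$th jump occurs at $\lambda_j=\sum_{i<j}e_i'/S_i$, where the $e_i'$ are independent exponentials of mean one. The series $\sum_{i\ge1}(e_i'-1)/i$ converges almost surely, so $\lambda_j\sim m^{-1}\log j\sim m^{-1}\log S_j$. Thus $\lambda^{-1}\log|Z(\lambda)|\to m$ almost surely, and the medians have the same limit.
\end{proof}

The next lemma takes the place of the spine martingales.

\begin{lem}\label{block}
Let $E\subset C[0,t]$ be a Borel set of paths whose clocks at time $t$ are all at least $\lambda\ge0$. Start the BBM from $n$ particles, each at a point $x$ for which $\P(x+W\in E)\ge\rho>0$. Then
\[
\P\Big(\#\{u\in N(t):X_u\in E\}<\tfrac14\,n\rho\,\mu(\lambda)\Big)\le\frac8{n\rho}.
\]
\end{lem}

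\begin{proof}
Let $Z_i(\lambda)$ be the set $Z(\lambda)$ for the family of the $i$th initial particle. Call $v\in Z_i(\lambda)$ good if $\xi_v|_{[0,t]}\in E$. A good $v$ is born by time $t$, since its clock has reached $\lambda$ by then. So it has a descendant in $N(t)$ with path in $E$, and distinct good particles give distinct descendants.

Let $Y_i$ be the proportion of $Z_i(\lambda)$ that is good if $|Z_i(\lambda)|\ge\mu(\lambda)$, and let $Y_i=0$ otherwise. The number we are counting is at least $\mu(\lambda)Y$, where $Y=\sum_iY_i$. Conditioning on $\Tc$ shows that $\E Y_i\ge\rho/2$. The $Y_i$ are independent and lie in $[0,1]$, so $\Var Y\le\E Y$. By Chebyshev's inequality,
\[
\P(Y<n\rho/4)\le\P(Y<\E Y/2)\le\frac4{\E Y}\le\frac8{n\rho}.\qedhere
\]
\end{proof}

\section{First moment bounds}\label{sec:first}

We first bound the population near a single path.

\begin{lem}\label{local}
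Let $s\in(0,1]$, $f\in H_1[0,1]$ and $b>K(f,s)$. There is $\eps>0$ such that
\[
\limsup_{T\to\infty}T^{-\gamma}\log\E|N_T(B_s(f,\eps),s)|<b.
\]
For this $\eps$, almost surely $|N_n(B_s(f,\eps),s)|<e^{bn^\gamma}$ for all large integers $n$.
\end{lem}

\begin{proof}
By \eqref{m21} and \eqref{schilder}, the limsup is at most $\int_0^sV(|f|+\eps)$ minus the infimum of $I(\cdot,s)$ over the closed ball. By lower semicontinuity this tends to $K(f,s)$ as $\eps\to0$. Markov's inequality and Borel--Cantelli give the second claim.
\end{proof}

Next we confine all the paths at once. The set $\Gamma_R=\{f\in C[0,1]:I(f,1)\le R\}$ is compact, and by Cauchy--Schwarz its members satisfy
\begin{equation}\label{holder}
f(0)=0,\qquad |f(s)-f(s')|\le\sqrt{2R|s-s'|}.
\end{equation}
Since $p<2$, we may fix $c_0>0$ with $2V(x)\le c_0+x^2/4$ for all $x$. Cauchy--Schwarz in \eqref{m21} gives
\[
\big(\E|N_T(D,1)|\big)^2\le e^{c_0L}\,\E\big[e^{\|W\|^2/4}\big]\,\P(W/\sqrt L\in D).
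\]
The expectation on the right is finite because $\P(\|W\|>x)\le2e^{-x^2/2}$. So by \eqref{schilder},
\begin{equation}\label{tight}
\limsup_{T\to\infty}T^{-\gamma}\log\E|N_T(D,1)|\le\tfrac12(c_0-R)\quad\text{for closed $D$ disjoint from $\Gamma_R$.}
\end{equation}
The following consequence handles non-integer times in both halves of Theorem~\ref{main}.

\begin{lem}\label{compact}
Let $R=c_0+1$. Almost surely, as $T\to\infty$,
\[
\dist(X_u^T,\Gamma_R)\to0\qquad\text{and}\qquad\|X_u^T-X_v^{\lceil T\rceil}\|\to0,
\]
uniformly over $u\in N(T)$ and descendants $v\in N(\lceil T\rceil)$ of $u$.
\end{lem}

\begin{proof}
Apply \eqref{tight} and Borel--Cantelli to $D=\{f:\dist(f,\Gamma_R)\ge1/j\}$ for each $j\ge1$. This gives the first limit along integers. For $n=\lceil T\rceil$ we have $X_u^T(s)=(n/T)^qX_v^n(sT/n)$, and $X_v^n$ is within $o(1)$ of a function satisfying \eqref{holder}. This gives the second limit, and hence the first for real $T$.
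\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The lower bound in Theorem \ref{main}}

We begin by iterating Lemma~\ref{block} over a fixed number of blocks.

\begin{prop}\label{colony}
Let $t>0$ and $f\in H_1[0,t]$. Suppose that $a+K(f,s)>0$ for all $s\in[0,t]$, and let $b<a+K(f,t)$. There is $c>0$ such that the following holds for all large $T$. Start from any finite configuration with at least $e^{aT^\gamma}$ particles in $[-\sqrt T,\sqrt T]$. Then, with probability at least $1-e^{-cT^\gamma}$, at least $e^{bT^\gamma}$ particles $u\in N(tT)$ satisfy
\[
|X_u(sT)-T^qf(s)|\le2\sqrt T\qquad\text{for all }s\in[0,t].
\]
\end{prop}

\begin{proof}
Choose $\delta>0$ with $a+K(f,\cdot)\ge3\delta$ on $[0,t]$ and $b\le a+K(f,t)-\delta$. Choose $0=s_0<\dots<s_k=t$ so that $I_j:=I(f,s_j)-I(f,s_{j-1})\le\delta$ for each $j$. Put
\[
a_j=a+K(f,s_j)-j\delta/k\ \ge\ 2\delta .
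\]
Let $G_j$ be the set of $u\in N(s_jT)$ whose path $w=X_u$ satisfies
\begin{equation}\label{tube}
|w(sT)-T^qf(s)|\le(1+j/k)\sqrt T
\end{equation}
for all $s\le s_j$. We are given $|G_0|\ge e^{a_0L}$, and it is enough to obtain $|G_k|\ge e^{a_kL}$.

Condition on the process up to time $s_{j-1}T$, and suppose that $n:=|G_{j-1}|\ge e^{a_{j-1}L}$. We apply Lemma~\ref{block} to these $n$ particles over the time interval $[s_{j-1}T,s_jT]$, with $E$ the set of paths that satisfy \eqref{tube} throughout that interval.

A Brownian motion started from a member of $G_{j-1}$ lies in $E$ if its displacement stays within $\sqrt T/k$ of the displacement of $T^qf(\cdot/T)$. By \eqref{CM} and scaling we may therefore take
\[
\rho=\kappa e^{-I_jL},\qquad\text{where }\kappa=\P\Big(\sup_{s\le t}|W_s|\le1/k\Big)>0.
\]
Let $\lambda$ be the infimum, over paths in $E$, of the clock accumulated during the interval. Since $\sqrt T=o(T^q)$, we have $m\lambda/L\to\int_{s_{j-1}}^{s_j}V(f)$. Lemma~\ref{median} gives $\log\mu(\lambda)=m\lambda+o(L)$. Hence, for large $T$,
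\[
\tfrac14n\rho\,\mu(\lambda)\ge\exp\Big(\big[a_{j-1}+K(f,s_j)-K(f,s_{j-1})-o(1)\big]L\Big)\ge e^{a_jL},
\]
where the $o(1)$ does not depend on the configuration. Also $n\rho\ge\kappa e^{\delta L}$. So $|G_j|\ge e^{a_jL}$ except with conditional probability at most $8\kappa^{-1}e^{-\delta L}$. Summing over $j=1,\dots,k$ proves the claim with $c=\delta/2$.
\end{proof}

We return to a single initial particle, and use the proposition to produce a large colony near the origin. Let $\tau_k$ be the first time at which $[-2^k,2^k]$ contains at least $\exp(2\cdot4^{k\gamma})$ particles.

\begin{lem}\label{seed}
There is a constant $h\ge1$ such that, almost surely, every $\tau_k$ is finite and $\tau_k\le h4^k$ for all large $k$.
\end{lem}

\begin{proof}
Fix $k$. A particle at $0$ has a positive probability of having the required number of descendants in $[-1,1]$ one unit of time later, since its family may stay in this interval and split any given number of times. The line of first children is a Brownian motion, so it visits $0$ at arbitrarily large times. The strong Markov property, applied at successive visits at least one unit apart, gives $\tau_k<\infty$ almost surely.

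Let $h=2+2\cdot4^\gamma/(m\beta)$, and consider the loop $f(s)=\min(s,1,h-s)$ on $[0,h]$. As $I(f,h)=1$, we have $K(f,\cdot)\ge-1$ and $K(f,h)\ge2\cdot4^\gamma-1$. So Proposition~\ref{colony} applies with $a=2$ and $b=2\cdot4^\gamma$. We use it from time $\tau_k$, with $T=4^k$. Since $f(h)=0$ and $2\sqrt T=2^{k+1}$, it gives
\[
\P(\tau_{k+1}>\tau_k+h4^k)\le\exp(-c\,4^{k\gamma})\qquad\text{for large }k.
\]
By Borel--Cantelli, almost surely $\tau_{k+1}\le\tau_k+h4^k$ for all large $k$. Thus $\tau_k\le h4^k/3+O(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Fix $f\in U\cap\Ec_1$ and $\eta\in(0,1)$. For a large integer $n$, let $k$ be the largest integer with $h4^k\le\eta n$, and put $\sigma_n=\tau_k$. At time $\sigma_n$ there are at least $e^{an^\gamma}$ particles in $[-\sqrt n,\sqrt n]$, where $a=2(\eta/(4h))^\gamma>0$. Because $f$ is easy, Proposition~\ref{colony} applies from time $\sigma_n$ with $T=n$, $t=1-\eta$ and $b=K(f,1-\eta)$. By Lemma~\ref{seed} and Borel--Cantelli, the following holds almost surely for all large $n$: we have $\sigma_n\le\eta n$, and at least $e^{bn^\gamma}$ particles $u$ alive at time $\sigma_n+(1-\eta)n\le n$ satisfy
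\begin{equation}\label{delayed}
|X_u(\sigma_n+sn)-n^qf(s)|\le2\sqrt n\qquad\text{for all }s\in[0,1-\eta].
\end{equation}

Let $T\in[n,n+1)$, and choose a descendant $v\in N(T)$ of each such $u$. For $s\in[0,1]$ put $s'=(\sigma_n+(1-\eta)sn)/T$. Then $|s-s'|\le\eta+1/n$, and \eqref{delayed} gives $X_v^T(s')=f((1-\eta)s)+o(1)$. By Lemma~\ref{compact} and \eqref{holder},
\[
\|X_v^T-f\|\le\sqrt{2R\eta}+\sup_{s\le1}|f((1-\eta)s)-f(s)|+o(1),
\]
uniformly in $v$. If $\eta$ is small enough, all these $v$ therefore belong to $N_T(U,1)$ for large $T$, and so
\[
\liminf_{T\to\infty}T^{-\gamma}\log|N_T(U,1)|\ge K(f,1-\eta)\qquad\text{almost surely.}
\]
Let $\eta\to0$ along a sequence, and then take a sequence of paths $f$ approaching the supremum.
\end{proof}

\subsection{The upper bound in Theorem \ref{main}}

\begin{proof}[Proof of the upper bound]
Let $R=c_0+1$, and fix a real number $b>\sup_{D\cap\Ec_1}K(\cdot,1)$. Each $f\in D\cap\Gamma_R$ is the centre of an open ball $B$ such that, almost surely, $|N_n(B,1)|\le e^{bn^\gamma}$ for all large integers $n$. If $f$ is easy, this is Lemma~\ref{local} with $s=1$. If not, then $K(f,s)<0$ for some $s$. Lemma~\ref{local}, with $0$ in place of $b$, then shows that $N_n(B_s(f,\eps),s)$ is eventually empty, and hence so is $N_n(B_1(f,\eps),1)$.

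Cover the compact set $D\cap\Gamma_R$ by finitely many of these balls, say $k\ge0$ of them, with union $O$. Every path close enough to both $D$ and $\Gamma_R$ lies in $O$, for otherwise a sequence outside $O$ would converge to a point of $D\cap\Gamma_R$. So by Lemma~\ref{compact}, almost surely for large $T$, each $u\in N_T(D,1)$ has a descendant in $N_n(O,1)$, where $n=\lceil T\rceil$. Thus
\[
|N_T(D,1)|\le|N_n(O,1)|\le ke^{bn^\gamma}
\]
for all large $T$. Letting $b$ decrease to the supremum along a sequence completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem \ref{presence}}\label{sec:presence}

For the upper bound, fix a real $b>\sup_{f\in D}\inf_sK(f,s)$ and choose $R>0$ with $(c_0-R)/2<b$. Each $f\in D\cap\Gamma_R$ has $K(f,s)<b$ for some $s\in(0,1]$. By Lemma~\ref{local} there is then $\eps>0$ such that, for large $T$,
\[
\P\big(N_T(B_1(f,\eps),1)\ne\emptyset\big)\le\E|N_T(B_s(f,\eps),s)|\le e^{bL}.
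\]
Finitely many of these balls cover $D\cap\Gamma_R$, and \eqref{tight} applies to the part of $D$ outside them. Hence $\P(N_T(D,1)\ne\emptyset)=O(e^{bL})$.

For the lower bound, take $f\in U\cap H_1[0,1]$ and $a>-\inf_sK(f,s)$. Start $\lceil e^{aL}\rceil$ particles at the origin. By Proposition~\ref{colony} with $b=0$, with probability tending to one, one of them has a descendant with rescaled path in $U$. A union bound gives $\lceil e^{aL}\rceil\,\P(N_T(U,1)\ne\emptyset)\ge1/2$ for large $T$. Now optimise over $a$ and $f$.\qed

\section{Optimal paths: proof of Theorem \ref{optimal}}\label{sec:optimal}

We take the candidate paths from \cite{BBHHR} and verify them directly. The verification uses Picone's inequality and concavity in $f^2$, a device familiar from sublinear elliptic equations \cite{BO}.

\medskip\noindent\emph{Step 1: easy paths lie below $r$.}
Let $f\in\Ec_1$. Replacing $f(s)$ by $\max_{[0,s]}|f|$ does not decrease $|f|$ and does not increase $|f'|$, so we may assume that $f$ is non-decreasing. Then $\phi=1/(V(f)+\eps)$ is positive and non-increasing. As $K(f,\cdot)\ge0$, integration by parts gives $\int_0^t\phi\dd K(f,\cdot)\ge0$, whence $\frac12\int_0^t\phi f'^2\le\int_0^t\phi V(f)\le t$. By Cauchy--Schwarz, $\int_0^tf'\sqrt{\phi/2}\le t$. Letting $\eps\to0$,
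\[
\int_0^{f(t)}\frac{\dd x}{\sqrt{2V(x)}}\le t=\int_0^{r(t)}\frac{\dd x}{\sqrt{2V(x)}},
\]
which proves (i).

\medskip\noindent\emph{Step 2: the candidates.}
Let $G=r$ on $[0,1]$, and continue $G$ as a $C^1$ function solving $G''=-V'(G)$. Then $\frac12G'^2+V(G)$ is constant after time $1$. So $G$ rises to a maximum at some time $t_1>1$, and then reaches $0$ with negative slope at some time $t_2$. For $\sigma\in[1/t_2,1]$ put $g(s)=\sigma^qG(s/\sigma)$. This path equals $r$ on $[0,\sigma]$ and solves $g''=-V'(g)$ on $(\sigma,1)$. By continuity in $\sigma$, the endpoint $g(1)$ takes every value in $[0,\bar z]$. Also $g\le r$, since $r$ is convex and $g$ is concave after $\sigma$.

On $[\sigma,1]$ we have $\frac12g'^2+V(g)=H$, where $H=2V(r(\sigma))=r'(\sigma)^2$. Moreover
\begin{equation}\label{virial}
(2+p)K(g,s)=(2-p)sH-2g(s)g'(s)\qquad\text{for }s\in[\sigma,1],
\end{equation}
because both sides vanish at $\sigma$ and have the same derivative. While $g$ rises, $V(g)\ge\frac12g'^2$. Once it falls, the right side of \eqref{virial} is positive. Hence $g$ is easy.

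\medskip\noindent\emph{Step 3: comparison.}
Let $f\in H_1[0,1]$ satisfy $|f|\le r$, and suppose that either $f(1)=g(1)$ or $g'(1)=0$. On $(0,1)$ put $\psi=(f^2-g^2)/(2g)$. Strict concavity of $y\mapsto y^{p/2}$ gives
\[
\Delta:=V(g)+V'(g)\psi-V(f)\ge0,
\]
with equality only where $|f|=g$. Direct calculation gives
\[
\tfrac12f'^2-\tfrac12g'^2-g'\psi'=\tfrac12\big(f'-fg'/g\big)^2\ge0.
\]
Integrating over $[\eps,1-\eps]$, and integrating $g'\psi'$ by parts, we obtain
\[
\Big[K(f,\cdot)-K(g,\cdot)\Big]_\eps^{1-\eps}+\int_\eps^{1-\eps}\Delta\ \le\ \int_\eps^{1-\eps}\big(g''+V'(g)\big)\psi-\Big[g'\psi\Big]_\eps^{1-\eps}.
\]
The integrand on the right vanishes after $\sigma$. Before $\sigma$ it equals $2V'(r)\psi$, which is at most $0$.

The boundary terms tend to $0$ with $\eps$. Near $0$ this is because $|\psi|\le r/2$. Near $1$ it follows from our assumption if $g(1)>0$. If $g(1)=0$, then $g'(1)<0$ and $f(1)=0$, so $f(s)^2\le(1-s)\int_s^1f'^2=o(g(s))$. We conclude that $K(f,1)\le K(g,1)$, with equality only if $f=\pm g$. In particular two candidates with the same endpoint coincide, and (ii) follows.

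\medskip\noindent\emph{Step 4: the total population.}
Take $\sigma=1/t_1$, so that $g'(1)=0$, and write $\hat z=g(1)$. By Steps 1 and 3, $\pm g$ are the only maximisers on $\Ec_1$. Here $H=V(\hat z)$, so $g(\sigma)=2^{-1/p}\hat z$, and \eqref{virial} gives $K(g,1)=\frac{2-p}{2+p}V(\hat z)$. The durations of the two phases add up to one:
\[
\int_0^{2^{-1/p}\hat z}\frac{\dd x}{\sqrt{2V(x)}}+\int_{2^{-1/p}\hat z}^{\hat z}\frac{\dd x}{\sqrt{2(V(\hat z)-V(x))}}=1.
\]
Substituting $x=\hat zy$ gives the stated value of $\hat z$. Theorem~\ref{main} with $D=U=C[0,1]$ now proves (iii).\qed

\end{document}
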